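# A Renormalizable Fraternal Twin WIMP Miracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal twin tau dark matter can evade direct detection in a Fraternal Twin Higgs model with $\mathbb Z_2$-symmetric couplings, as Curtin *et al.* have shown. Their construction needs a dimension-six operator with a coefficient of order ten for a 5 TeV cutoff, and its light twin neutrino nearly saturates the current bound on dark radiation. We give a weakly coupled, renormalizable model without that operator. It has one extra scalar doublet in each sector. The visible doublet is inert, while its twin breaks $\mathbb Z_2$ and twin electromagnetism and pairs the right-handed twin tau with the twin neutrino into a stable Dirac fermion. We show that this vacuum is a global minimum of the tree-level potential and derive the annihilation and scattering rates in closed form. For $f/v=3$–$7$ we find thermal relics between 50 and 370 GeV, with Yukawa couplings below 0.2. Their tree-level nucleon cross sections are below $10^{-49}\,\mathrm{cm}^2$, more than 25 times smaller than the strongest LZ limit. Adding one singlet fermion gives $\Delta N_{\rm eff}=0$ without mixing with the visible neutrinos.

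## I. Introduction

The weak scale appears in two open problems. New particles near it could protect the Higgs mass, and a stable particle near it would freeze out with roughly the observed dark matter density. A common solution must now explain why the LHC has found no colored top partners and why xenon detectors have established no WIMP signal.

The Twin Higgs [1] answers the first question. A $\mathbb Z_2$ symmetry relates the Standard Model (SM) to a twin sector with its own gauge group, so the top partners carry no SM charges. Higgs coupling measurements require the twin Higgs vacuum expectation value (VEV), $f$, to be several times $v=246$ GeV. The Fraternal Twin Higgs (FTH) [2] keeps a single twin generation. Its twin tau is a thermal relic if its Yukawa coupling is raised well above the $\mathbb Z_2$-symmetric value [3,4]. That coupling also mediates scattering on nuclei, at a rate about two orders of magnitude above the LZ limit [5].

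Curtin, Gryba, Hooper, Scholtz and Setford [6] solved this problem using the hypercharge-breaking mechanism of Batell and Verhaaren [7]. In their $\mathbb Z_2$FTH model, a twin scalar with $Y=2$ and VEV $f_\phi$ gives $\tau'_R$ a Majorana mass that is independent of $f$. To our knowledge this is still the benchmark for thermal twin tau dark matter. (See [8] for a review and [9,10] for other thermal candidates.)

The $\mathbb Z_2$FTH has two weak points. First, $\tau'_L$ must be heavier than $\tau'_R$, but its mass $\xi_\tau f^2f_\phi/\Lambda^2$ comes from a dimension-six operator. This requires

$$
\xi_\tau>15\left(\frac{m_{\tau'}}{100\ \mathrm{GeV}}\right)\left(\frac{300\ \mathrm{GeV}}{f_\phi}\right)\left(\frac{3v}{f}\right)^2\left(\frac{\Lambda}{5\ \mathrm{TeV}}\right)^2 , \tag{1}
$$

whereas Ref. [7] takes $\xi_\tau\lesssim0.2$ to avoid additional tuning. The candidate therefore depends on a low cutoff or on strong dynamics that the model does not specify. Second, a light twin neutrino gives $\Delta N_{\rm eff}\approx0.1$, and the bound is now $\Delta N_{\rm eff}<0.107$ at 95% C.L. [11].

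In this paper we remove both. We replace the $Y=2$ scalar by a doublet, and we take the twin lepton doublet and singlet to be partners of different visible flavors. The twin Higgs then has no lepton Yukawa coupling, although every twin coupling equals its visible counterpart. The vacuum preserves a charge that stabilizes a Dirac twin lepton. We call this model the inert FTH.

Several ingredients are borrowed. Orthogonal twin doublet VEVs, and the quartic that enforces them, are due to Chacko, Nomura, Papucci and Perez [12]. Reference [13] combines misaligned twin VEVs with an inert visible doublet. The spontaneous $\mathbb Z_2$ breaking follows Ref. [7], and two-doublet versions appear in [14]. Extra doublets or triplets have been used to raise twin fermion masses [15]. Liu and Weiner [16] used shared singlets to lift light twin fermions, and our singlet coupling has the form used by Ma [17]. The visible doublet is of the $\mu$–$\tau$-philic type [18]. What is new here is the flavor assignment, the stable relic it produces, and the analysis of that relic.

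## II. A Twin WIMP from an Inert Doublet

We add to the SM a scalar doublet $\eta$ with $Y=1/2$. We impose electron number and a global charge $F$, which equals $L_\mu+2L_\tau$ on leptons and $-1$ on $\eta$. The twin sector is a copy of the full gauge group, $H$, $\eta$, the third-generation quarks, the doublet $L_\mu$ and the singlet $\bar E_\tau$. These fermions form one anomaly-free generation. The twin fields carry their own conserved charge $F'$:

$$
F'(L')=1,\qquad F'(\bar E')=-2,\qquad F'(\eta')=-1 .
$$

Besides the SM Yukawa couplings and those of $t'$ and $b'$, the only one allowed is

$$
-\mathcal L\supset\kappa\left(\eta^\dagger L_\mu\bar E_\tau+\eta'^\dagger L'\bar E'\right)+\text{h.c.} \tag{2}
$$

The muon and tau Yukawa couplings each involve a field with no twin, so they have no twin image, like the charm Yukawa coupling in any fraternal model. As in Ref. [6], the absence of some twin fermions is the only hard breaking of $\mathbb Z_2$.

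Define $S_H=|H'|^2+|H|^2$ and $D_H=|H'|^2-|H|^2$, and similarly $S_\eta$ and $D_\eta$. Appendix A shows that the general renormalizable potential can be written as

$$
\begin{aligned}
V={}&\lambda_H\left[S_H-\tfrac12f_0^2+k\left(S_\eta-\tfrac12u^2\right)\right]^2+\delta_H\,(D_H-rD_\eta)^2+\lambda_\rho\left(S_\eta-\tfrac12u^2\right)^2\\
&+\lambda_Z|\eta|^2|\eta'|^2+\lambda_4\left(|H^\dagger\eta|^2+|H'^\dagger\eta'|^2\right).
\end{aligned}\tag{3}
$$

We work in the open region $\lambda_H,\delta_H,\lambda_\rho,\lambda_Z,\lambda_4,u^2>0$ and $0<ru^2<f_0^2$. Every term is then non-negative, so a configuration on which all terms vanish is a global minimum.

The $\lambda_Z$ term forces one of $\eta,\eta'$ to vanish, and we choose $\eta=0$. The first three terms then fix the remaining magnitudes, and the last makes $\eta'$ orthogonal to $H'$. Up to symmetry transformations, the vacuum is

$$
\langle H\rangle=\frac1{\sqrt2}\begin{pmatrix}0\\v\end{pmatrix},\quad
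\langle H'\rangle=\frac1{\sqrt2}\begin{pmatrix}0\\f\end{pmatrix},\quad
\langle\eta\rangle=0,\quad
\langle\eta'\rangle=\frac1{\sqrt2}\begin{pmatrix}u\\0\end{pmatrix}, \tag{4}
$$

with

$$
f^2+v^2=f_0^2,\qquad f^2-v^2=ru^2 . \tag{5}
$$

The VEV $u$ thus breaks $\mathbb Z_2$, raises $f$ above $v$, and breaks twin electromagnetism. As in Ref. [7], we assume that a small explicit bias selects this vacuum over its mirror image and removes domain walls.

With $w^2=f^2+u^2$, the new states are the following.

- **Twin vectors.** The $W'$ has mass $gw/2$. Both neutral vectors, $Z'_1$ and $Z'_2$, are massive, with
$$M_1^2+M_2^2=\tfrac14(g^2+g'^2)w^2,\qquad M_1M_2=\tfrac12gg'fu .$$
- **Twin leptons.** The upper component of $L'$ pairs with $\bar E'$ into a Dirac fermion $\chi=(\nu'_L,\tau'_R)$ of mass $m=\kappa u/\sqrt2$. The lower component, $n$, is massless for now.
- **Twin scalars.** There are two heavy radial modes and a complex scalar $S=(uH'^{+*}+f\eta'^0)/w$ with $m_S^2=\lambda_4w^2/2$. All four twin Goldstone bosons are eaten.
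- **Visible scalars.** The inert doublet has $m_\eta^2=\lambda_Zu^2/2$, with an additional $\lambda_4v^2/2$ for its neutral component.

Let $Q'=T'_3+Y'$, and let $\mathcal B'$ be twin baryon number. The charge

$$
X=Q'+\mathcal B'+F' \tag{6}
$$

vanishes on both twin VEVs and is therefore unbroken. The states $\chi$, $W'$, $S$ and $t'$ have $|X|=1$, and all others have $X=0$. Twin weak instantons change $X$ by two units and so preserve $(-1)^X$. Hence $\chi$ is stable if

$$
m<\min\left(m_{W'},\ m_S,\ m_{t'}+m_{b'}\right). \tag{7}
$$

The twin mechanism is intact, since the new couplings respect $\mathbb Z_2$ and generate quadratic divergences only in $S_H$ and $S_\eta$. Equation (5) gives $|\partial\ln v^2/\partial\ln r|=(f^2-v^2)/2v^2$, which is the usual Twin Higgs tuning.

Loops do not make this worse for the parameters used below. The tree-level coefficient of $D_HD_\eta$ has magnitude $2r\delta_H\approx0.016$. Gauge and $\lambda_4$ loops shift it by $1.3\times10^{-3}\ln(\Lambda/f)$, as follows from Eq. (19) of Ref. [12]. Terms of order $\lambda_4\lambda_Z/16\pi^2$ are similarly small.

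The relic abundance is set by $s$-wave annihilation, $\chi\bar\chi\to b'\bar b'$ and $n\bar n$, which we compute in Appendix B. For $m_{b'}\ll m\ll M_1,m_S$ the result is

$$
\sigma v_{\rm rel}=\frac{m^2}{2\pi f^4}\left[3\left(\frac23-\frac\zeta6\right)^2+3\left(\frac13+\frac\zeta6\right)^2+\left(\frac\zeta2+\frac{\zeta}{1+\zeta}\right)^2\right],\qquad \zeta=\frac{f^2}{u^2}. \tag{8}
$$

The bracket lies between 1.6 and 2.5 for every $u\ge f$. It does not vanish as $u\to\infty$, because $\chi$ has a vector coupling to the gauge boson whose mass comes from $f$. The annihilation rate is therefore controlled by $f$, which naturalness ties to the weak scale, even though the mass comes from $u$. This is why the fraternal WIMP miracle survives.

For a Dirac fermion, standard freeze-out gives [19]

$$
\Omega h^2\simeq\frac{2\,(1.07\times10^9\ \mathrm{GeV}^{-1})\,x_f}{\sqrt{g_*}\,M_{\rm Pl}\,\sigma v_{\rm rel}} . \tag{9}
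$$

With $x_f\approx24$ and $g_*\approx94$, the observed $\Omega h^2=0.12$ requires $\sigma v_{\rm rel}\approx3.6\times10^{-9}\ \mathrm{GeV}^{-2}$. We adopt the thermal history of Refs. [3,4,6]: the Higgs portal keeps both sectors at one temperature through freeze-out, and twin hadrons later annihilate or decay to the SM.

Equation (8) then gives $m\approx63\ \mathrm{GeV}\,(f/3v)^2$ for $u\gtrsim2f$. With the full propagators this solution moves down, and another appears above the $Z'_1$ pole. Table I lists examples of both.

**Table I.** Thermal relics for $u=2f$, $\lambda_\rho=\lambda_Z=1/2$, $\lambda_4=0.2$, $k=0$, $g=0.65$, $g'=0.36$ and $m_{b'}=0.0187f$. These inputs give $M_1=0.302f$, $M_2=0.774f$, $m_{W'}=0.727f$, $m_S=0.707f$ and $m_\eta=f$. The entries are direct evaluations of Eqs. (10), (11), (15) and (B4). The lifetime $\tau_n$ is for $m_n=30$ GeV.

| | below pole | below pole | below pole | above pole | above pole |
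|---|---|---|---|---|---|
| $f/v$ | 3 | 5 | 7 | 5 | 7 |
| $m/f$ | 0.0707 | 0.0928 | 0.106 | 0.239 | 0.212 |
| $m$ [GeV] | 52 | 114 | 183 | 294 | 365 |
| $\kappa$ | 0.050 | 0.066 | 0.075 | 0.17 | 0.15 |
| $\sigma_{\rm SI}$ [$10^{-50}\,\mathrm{cm}^2$] | 1.6 | 1.2 | 0.8 | 8.0 | 3.4 |
| $\sigma_{\rm SI}$, original FTH at the same $m$ [$10^{-46}\,\mathrm{cm}^2$] | 2.5 | 1.8 | 1.3 | 12 | 5.2 |
| $\tau_n$ [ns] | 0.12 | 1.5 | 8.9 | 0.23 | 2.2 |

All five points satisfy Eq. (7) by a factor of about three or more, since $m_{t'}\approx0.7f$. Coannihilation is therefore negligible. None of them is tuned to the resonance, as $2m$ differs from $M_1$ by about 30% or more.

We have omitted velocity corrections, which we estimate at 15% or less in the rate. In the last two columns we have also omitted $\chi\bar\chi\to Z'_1h$, which is suppressed by $v^2/f^2$. At each point $|d\ln\sigma v_{\rm rel}/d\ln m|>3$, so a 30% error in the rate moves $m$ by about 10% at most.

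## III. Experimental Signatures

At tree level, $\chi$ scatters on a nucleon $\mathcal N$ by exchanging three CP-even scalars. Appendix A sums these exchanges with no expansion in mixing angles. The result is $\mathcal L=-G\,\bar\chi\chi\,\bar{\mathcal N}\mathcal N$, with

$$
G=f_{\mathcal N}m_{\mathcal N}\,\frac{m\,(k+r)}{4\lambda_\rho v^2u^2},\qquad \sigma_{\rm SI}=\frac{\mu_{\rm red}^2G^2}{\pi}. \tag{10}
$$

Here $f_{\mathcal N}\approx0.30$ and $\mu_{\rm red}$ is the reduced mass. For comparison, a twin tau of the same mass in the original FTH has

$$
G_0\simeq f_{\mathcal N}m_{\mathcal N}\,\frac{m}{m_h^2f_0^2}. \tag{11}
$$

The enhancement by $1/m_h^2$ is absent from Eq. (10). For $k=0$,

$$
\sigma_{\rm SI}\approx9\times10^{-50}\,\mathrm{cm}^2\left(\frac{m}{300\ \mathrm{GeV}}\right)^2\left(\frac{5v}{f}\right)^4\left(\frac{2f}{u}\right)^8\left(\frac{0.5}{\lambda_\rho}\right)^2\left(1-\frac{v^2}{f^2}\right)^2 . \tag{12}
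$$

Raising $u$ thus suppresses scattering as $u^{-8}$ while leaving Eq. (8) almost unchanged.

The strongest LZ limit at any mass is $2.2\times10^{-48}\,\mathrm{cm}^2$ [5]. Every point in Table I is below it by a factor of more than 25. This needs neither a cancellation nor a large quartic. The tree-level rates remain below that limit for all $|k|\le1$, although $|k|\gg r$ would tune $f_0$. Values $u\approx f$ bring the signal within reach of current experiments.

Twin gauge loops give $m$ a weak dependence on $f$. For $m\ll M_1$, Appendix A bounds their contribution by $5\times10^{-3}\,G_0$, compared with the tree-level value $8\times10^{-3}\,G_0$ in Table I. Taking this as an estimate for all five points, the cross sections grow by at most a factor of about three.

Because $\chi$ is a Dirac fermion, kinetic mixing $\frac12\epsilon B_{\mu\nu}B'^{\mu\nu}$ would also mediate scattering. At low momentum it gives the proton an effective twin hypercharge of magnitude $\epsilon\cos^2\theta_W$. Equation (B2) then yields a vector coupling $\epsilon\cos^2\theta_W(1/f^2+1/2u^2)$. Including the factor $(Z/A)^2\approx0.17$ for xenon, the LZ limit is satisfied for

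$$
\epsilon\lesssim6\times10^{-4}\,(f/5v)^2 . \tag{13}
$$

No field in the model carries both hypercharges, so $\epsilon$ is not generated at one loop. Equation (13) is a condition on the UV completion.

Annihilation today proceeds at about the thermal rate, mostly into $b'\bar b'$ and then into twin glueballs. Dwarf galaxy data exclude thermal annihilation to ordinary $b\bar b$ below about 100 GeV [20]. This suggests that the lightest point is under pressure and the heavier ones are not. Curtin and Gemmell [21] found that thermal annihilation to $\mathcal O(10\ \mathrm{GeV})$ glueballs can satisfy gamma-ray and cosmic-ray limits, and can fit the Galactic Center excess. We have not computed the spectra for this model, so we claim no quantitative indirect limit.

As it stands, the model has one massless Weyl fermion, $n$, which contributes to $\Delta N_{\rm eff}$ like the twin neutrino of Ref. [6]. It can be removed with a single $\mathbb Z_2$-even singlet $N$ that is neutral under all charges:

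$$
-\mathcal L\supset y_N\left(L_\mu\!\cdot\eta+L'\!\cdot\eta'\right)N+\tfrac12M_NNN+\text{h.c.}, \tag{14}
$$

where the dot is the antisymmetric $SU(2)$ contraction. These terms conserve $X$, so $\chi$ remains stable. The seesaw gives $n$ a mass $m_n\simeq y_N^2u^2/2M_N$. Since $\langle\eta\rangle=0$ and $F$ is conserved, visible neutrinos acquire neither a mass nor a mixing with $n$. This avoids the mixing of order $v/f$ that constrains the simplest model of Ref. [16].

The state $n$ now decays through a virtual $\eta$ to $\nu_\mu\mu^-\tau^+$ and its conjugate. Appendix C gives

$$
\Gamma_n=\frac{m^2\,m_n^7}{256\pi^3u^4m_\eta^4}. \tag{15}
$$

For $m_n=30$ GeV and $M_N=2$ TeV, the points of Table I have $y_N=0.10$–$0.23$ and lifetimes below $10^{-8}$ s. The decay rate exceeds the Hubble rate by $T\approx m_n/4$, so the entropy release is negligible. The $n\bar n$ channel makes up less than 6% of the annihilation rate, so this mass has little effect on the table. No light twin state remains, and $\Delta N_{\rm eff}=0$.

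At colliders, $\eta$ is pair produced through electroweak interactions and decays as $\eta^0\to\mu\tau$ and $\eta^\pm\to\tau^\pm\nu$. The characteristic signal is a pair of $\mu\tau$ resonances. Stau searches constrain $\eta^\pm$ at a few hundred GeV [22], well below the masses in Table I. The mass $m_\eta$ can also be raised through $\lambda_Z$ without changing the relic abundance or Eq. (10). Decays such as $\tau\to\mu\gamma$, $\tau\to3\mu$ and $\mu\to e\gamma$ are forbidden by $F$ and electron number. The Higgs coupling shifts and displaced glueball decays of the FTH [2,6] are also present, and Higgs coupling fits disfavor the smallest value of $f/v$ in the table.

## IV. Conclusion

The inert FTH retains the main achievements of the $\mathbb Z_2$FTH. Its couplings are $\mathbb Z_2$ symmetric, one extra multiplet per sector breaks $\mathbb Z_2$ and twin electromagnetism, and twin gauge interactions produce a thermal relic that evades direct detection. It does so with renormalizable interactions alone: a Yukawa coupling of order 0.1 replaces the large coefficient in Eq. (1). One singlet then removes the dark radiation.

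There are two costs. Kinetic mixing must satisfy Eq. (13), and stability rests on an imposed global symmetry rather than a remnant of the twin gauge group. Of the new symmetry, a UV completion need only preserve the parity $(-1)^{F'}$. Majorana masses for visible neutrinos are compatible with it, since the only such operator with a twin image is $(L_\mu\!\cdot H)^2$, and that image changes $F'$ by two units.

The main open calculation is the gamma-ray and antiproton spectrum from $b'\bar b'$ production. It would test the model even where the scattering rate is too small to observe.

## Appendix A: Scalar potential and nucleon coupling

The gauge symmetries, together with $F$ and $F'$, allow only the four squared norms and $|H^\dagger\eta|^2$, $|H'^\dagger\eta'|^2$ in a renormalizable potential. Under $\mathbb Z_2$, the $S$ variables are even and the $D$ variables are odd. The general potential therefore has nine terms: $S_H$, $S_\eta$, the $\lambda_4$ term, and six products. Using $4|\eta|^2|\eta'|^2=S_\eta^2-D_\eta^2$, Eq. (3) gives these products the coefficients

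$$
\begin{aligned}
S_H^2&:\ \lambda_H, & S_HS_\eta&:\ 2k\lambda_H, & S_\eta^2&:\ k^2\lambda_H+\lambda_\rho+\lambda_Z/4,\\
D_H^2&:\ \delta_H, & D_HD_\eta&:\ -2r\delta_H, & D_\eta^2&:\ r^2\delta_H-\lambda_Z/4 .
\end{aligned}
$$

This map is invertible for $\lambda_H\delta_H\neq0$. For $\lambda_\rho\ne0$, the two mass terms then determine $f_0^2$ and $u^2$. Equation (3) thus imposes no relation among the couplings.

Shift $v\to v+h_1$, $f\to f+h_2$ and $u\to u+h_3$. To quadratic order,

$$
V=\lambda_Hx_1^2+\delta_Hx_2^2+\lambda_\rho x_3^2, \tag{A1}
$$

where

$$
x_1=vh_1+fh_2+kuh_3,\qquad x_2=fh_2-vh_1-ruh_3,\qquad x_3=uh_3 .
$$

For $\delta_H\ll\lambda_H,\lambda_\rho$, the light state lies along $x_1=x_3=0$ and has $m_h^2\simeq8\delta_Hv^2f^2/f_0^2$. This gives $\delta_H\approx0.034$.

The nucleon and the dark matter add source terms $J_{\mathcal N}h_1/v+J_\chi h_3/u$ to $V$, with $J_{\mathcal N}=f_{\mathcal N}m_{\mathcal N}\bar{\mathcal N}\mathcal N$ and $J_\chi=m\bar\chi\chi$. In the new variables these terms are

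$$
\frac{J_{\mathcal N}}{2v^2}\left[x_1-x_2-(k+r)x_3\right]+\frac{J_\chi}{u^2}\,x_3 . \tag{A2}
$$

Kinetic terms are negligible at the momentum transfers of direct detection, so each $x_i$ can be eliminated separately. Only $x_3$ couples to both sources. It contributes

$$
V_{\rm eff}=-\frac1{4\lambda_\rho}\left[\frac{J_\chi}{u^2}-\frac{(k+r)J_{\mathcal N}}{2v^2}\right]^2 ,
$$

whose cross term is Eq. (10).

If the mass were proportional to $f$, the dark matter source would instead be $J_\chi h_2/f$, which contains $J_\chi x_2/2f^2$. Exchange of $x_2$ would then dominate and give $G_0=f_{\mathcal N}m_{\mathcal N}m/(8\delta_Hv^2f^2)$. This is Eq. (11).

By the same argument, a radiative dependence of $m$ on $f$ adds $G_0\,\partial\ln m/\partial\ln f$ to $G$. For $m\ll M_1$, the vector loops in Landau gauge give

$$
\frac{\delta m}{m}=-\frac{3}{16\pi^2}\,q_L^T\ln\!\left(\mathcal M^2/\mu^2\right)q_R+\text{const}.
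$$

Here $\mathcal M^2$ is the matrix in Eq. (B1), and $q_L=(g,-g')/2$ and $q_R=(0,-g')$ are the couplings of the two chiralities.

The matrix $\partial\mathcal M^2/\partial\ln f$ is positive semidefinite and the logarithm is operator monotone. Hence $\partial\ln\mathcal M^2/\partial\ln f$ is positive semidefinite. Its trace is $\partial\ln\det\mathcal M^2/\partial\ln f=2$, so its norm is at most 2. Therefore

$$
\left|\frac{\partial\ln m}{\partial\ln f}\right|\le\frac{3g'\sqrt{g^2+g'^2}}{16\pi^2}\approx5\times10^{-3}. \tag{A3}
$$

## Appendix B: Cross sections

The neutral vector mass terms are $\frac{f^2}{8}(gW'_3-g'B')^2+\frac{u^2}{8}(gW'_3+g'B')^2$. In the basis $(W'_3,B')$,

$$
\mathcal M^2=\frac14\begin{pmatrix}g^2w^2&gg'(u^2-f^2)\\gg'(u^2-f^2)&g'^2w^2\end{pmatrix}. \tag{B1}
$$

Consider two currents with isospin $t_i$ and hypercharge $y_i$, and let $q_i=(gt_i,g'y_i)$. Vector exchange gives $-C\,J_1\!\cdot J_2$, where

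$$
C=q_1^T(\mathcal M^2-s)^{-1}q_2=\frac{\frac14g^2g'^2\left[u^2(t_1-y_1)(t_2-y_2)+f^2(t_1+y_1)(t_2+y_2)\right]-s\left(g^2t_1t_2+g'^2y_1y_2\right)}{(s-M_1^2)(s-M_2^2)} .
$$

Only the vector current of $\chi$ contributes to $s$-channel annihilation at threshold. To see this, use Landau gauge, where the spin-singlet state can annihilate only through Goldstone bosons. The field $\chi$ couples to the neutral Goldstone boson in $\eta'$, while $b'$ couples to the one in $H'$, and the two do not mix.

Averaging the charges $(\frac12,-\frac12)$ of $\nu'_L$ and $(0,-1)$ of $\tau'_R$ gives $(t_1,y_1)=(\frac14,-\frac34)$. For a final-state fermion with charges $(t,y)$,

$$
C(t,y)=\frac{\frac14g^2g'^2\left[u^2(t-y)-\frac12f^2(t+y)\right]-\frac s4\left(g^2t-3g'^2y\right)}{(s-M_1^2)(s-M_2^2)} . \tag{B2}
$$

We evaluate this at $s=4m^2$.

### 1. $\chi\bar\chi\to b'\bar b'$

Only neutral vectors contribute in the $s$-wave. The coefficients for the two chiralities are $C_L=C(-\frac12,\frac16)$ and $C_R=C(0,-\frac13)$.

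### 2. $\chi\bar\chi\to n\bar n$

Here $W'$, its Goldstone boson and $S$ are also exchanged, at squared momentum transfer $-m^2$. The field $\eta'^0$ contains the Goldstone boson with weight $u^2/w^2$ and $S$ with weight $f^2/w^2$. In Feynman gauge, after Fierz rearrangement, these exchanges give

$$
-\left[\frac{g^2/2}{m_{W'}^2+m^2}\,\bar\chi\gamma^\mu P_L\chi+\frac{\kappa^2}{2w^2}\left(\frac{u^2}{m_{W'}^2+m^2}+\frac{f^2}{m_S^2+m^2}\right)\bar\chi\gamma^\mu P_R\chi\right]\bar n\gamma_\mu P_Ln .
$$

The axial current of $\chi$ does not contribute at threshold for massless $n$. Keeping the vector part and using $\kappa^2=2m^2/u^2$,

$$
C_n=C(-\tfrac12,-\tfrac12)+\frac{g^2}{4}\,\frac{1+m^2/2m_{W'}^2}{m_{W'}^2+m^2}+\frac{m^2f^2}{2u^2w^2(m_S^2+m^2)} . \tag{B3}
$$

### 3. Total rate

With $z=m_{b'}^2/m^2$, the threshold cross section for these current–current interactions is

$$
\sigma v_{\rm rel}=\frac{m^2}{2\pi}\left\{3\sqrt{1-z}\left[(C_L^2+C_R^2)\left(1-\frac z4\right)+\frac{3z}2C_LC_R\right]+C_n^2\right\}. \tag{B4}
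$$

Its low-energy limit is Eq. (8).

For the inputs of Table I, in units with $f=1$, the denominator of Eq. (B2) is $(s-0.09146)(s-0.59866)$. The numerators are $-0.03422+0.06901s$ for $b'_L$, $0.02053-0.03240s$ for $b'_R$, and $0.00684+0.00421s$ for $n$. The coefficients at the five points are then:

| $m/f$ | 0.0707 | 0.0928 | 0.106 | 0.239 | 0.212 |
|---|---|---|---|---|---|
| $f^2C_L$ | −0.794 | −0.990 | −1.208 | 0.364 | 0.590 |
| $f^2C_R$ | 0.481 | 0.604 | 0.741 | −0.259 | −0.398 |
| $f^2C_n$ | 0.367 | 0.416 | 0.472 | 0.039 | −0.011 |

Inserting each column into Eq. (B4), with the corresponding $f$, gives $3.6\times10^{-9}\ \mathrm{GeV}^{-2}$.

## Appendix C: Decay of the light twin lepton

Equation (14) contains a Dirac mass $y_Nu/\sqrt2$ between $n$ and $N$. For $M_N\gg y_Nu$, the light eigenstate has an $N$ component $\theta$ with $\theta^2=m_n/M_N$. Hence $\theta^2y_N^2=2m_n^2/u^2$.

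Integrating out the visible doublet and neglecting its mass splitting gives

$$
\mathcal L=\frac{\kappa y_N}{m_\eta^2}\,(O_1-O_2)+\text{h.c.},\qquad O_1=(\nu_\mu N)(\mu_L\bar E_\tau),\quad O_2=(\mu_LN)(\nu_\mu\bar E_\tau).
$$

Define also $O_3=(\nu_\mu\mu_L)(N\bar E_\tau)$. The Schouten identity $O_1+O_2+O_3=0$ implies, for the matrix elements,

$$
|O_1-O_2|^2=2|O_1|^2+2|O_2|^2-|O_3|^2 .
$$

For massless final states the three terms have equal phase-space integrals. A single such operator with unit coefficient gives a width $m_n^5/6144\pi^3$, as in muon decay. The combination $O_1-O_2$ gives three times this, and the conjugate channel doubles it. Thus

$$
\Gamma_n=\frac{\theta^2y_N^2\kappa^2\,m_n^5}{1024\pi^3m_\eta^4},
$$

which is Eq. (15).
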